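\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\CB{{\mathcal{B}}} \def\CC{{\mathcal{C}}} \def\CD{{\mathcal{D}}}
\def\CE{{\mathcal{E}}} \def\CK{{\mathcal{K}}} \def\CS{{\mathcal{S}}}
\def\CT{{\mathcal{T}}} \def\bP{{\mathbf{P}}} \def\oF{{\overline{F}}}
\def\End{\mathrm{End}} \def\Endbar{\underline{\mathrm{End}}}
\def\Ext{\mathrm{Ext}} \def\Hom{\mathrm{Hom}} \def\Id{\mathrm{Id}}
\def\mod{\mathrm{mod}} \def\modbar{\underline{\mathrm{mod}}}
\def\op{\mathrm{op}} \def\ten{\otimes} \def\tenk{\otimes_k}
\def\tenD{\otimes_D}

\title{On the realisation of abelian subcategories of triangulated categories}
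\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linckelmann asked whether every embedding of a module category as a
distinguished abelian subcategory of the stable category of a selfinjective
algebra is given by a bimodule. We show that the answer is positive over a
field $k$ if and only if $k$ is perfect. More generally, distinguished abelian
subcategories of finite length with split simple objects in algebraic
triangulated categories have realisation functors, without any vanishing
condition on negative extensions. In a stable module category over an
algebraically closed field, those with a given finite set of simple objects and
bounded Loewy length are parametrised by a projective variety. For finite
$p$-groups we obtain a complete classification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{Definition}[{\cite[Definition 1.1]{Li}}]
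A full additive subcategory $\CD$ of a triangulated category $\CC$ is a
{\it distinguished abelian subcategory} if $\CD$ is abelian and the two
morphisms of any short exact sequence in $\CD$ are the first two morphisms of
an exact triangle in $\CC$.
\end{Definition}

This notion includes hearts of $t$-structures and the proper abelian
subcategories of J\o rgensen \cite{Jo}. Linckelmann introduced it in order to
study a finite-dimensional selfinjective algebra $A$ through its stable
category $\modbar(A)$, where hearts are often not available. The main
constructions in \cite{Li} start from an $A$-$D$-bimodule $Y$ and embed
$\mod(D)$ by means of $Y\tenD-$. Whether every embedding of a module category
arises in this way is left open in \cite[Remark 2.10]{Li}, and
\cite[Example 5.9]{Li} suggests that stable equivalences which are not of
Morita type should produce counterexamples. It turns out that the answer
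depends only on the ground field.

\begin{Theorem} \label{bimodule}
Let $k$ be a field.
\begin{enumerate}
\item[{\rm (i)}] Let $A$, $D$ be finite-dimensional $k$-algebras such that $A$
is selfinjective and $D/J(D)$ is separable. Let $\Phi:\mod(D)\to\modbar(A)$ be
a $k$-linear embedding as a distinguished abelian subcategory. Then there is a
finitely generated $A$-$D$-bimodule $Y$, projective as a right $D$-module, such
that $\Phi\cong Y\tenD-$.
\item[{\rm (ii)}] If $k$ is not perfect, then there are a commutative symmetric
$k$-algebra $A$, a finite field extension $D$ of $k$, and a $k$-linear
embedding of $\mod(D)$ as a distinguished abelian subcategory of $\modbar(A)$
which is not induced by any $A$-$D$-bimodule.
\end{enumerate}
\end{Theorem}

Statement (i) is proved in Section \ref{realSection}, and statement (ii) is
Example \ref{imperfect}. The reason behind (i) is not specific to stable module
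categories. A {\it realisation functor} for $\CD$ is a triangle functor
$D^b(\CD)\to\CC$ which extends the inclusion of $\CD$. Such functors were
constructed for hearts in \cite{BBD}, and for exact subcategories of algebraic
triangulated categories by Keller and Vossieck \cite{KV}, with a complete proof
given by Letz and Sauter \cite{LS}. These constructions use the vanishing of
$\Hom_\CC(U,\Sigma^{-n}V)$ for $U$, $V$ in $\CD$ and $n>0$. If $A$ is
symmetric, then by Tate duality this fails for every nonzero subcategory of
$\modbar(A)$. For length categories the condition can be dropped.

\begin{Theorem} \label{realisation}
Let $\CE$ be a $k$-linear Frobenius category with stable category $\CC$, and
let $\CD$ be a distinguished abelian subcategory of $\CC$ all of whose objects
have finite length. Suppose that one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] Every simple object of $\CD$ has endomorphism algebra $k$.
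\item[{\rm (b)}] We have $\CE=\mod(A)$ for a finite-dimensional selfinjective
$k$-algebra $A$, and every simple object of $\CD$ has a separable endomorphism
algebra.
\end{enumerate}
Then the inclusion $\CD\to\CC$ lifts, up to isomorphism, to an exact $k$-linear
functor $\CD\to\CE$. In particular, $\CD$ has a realisation functor.
\end{Theorem}

The proof identifies all the subcategories in question. The simple objects of
$\CD$ form a {\it semibrick}; that is, their endomorphism algebras are division
algebras, and there are no nonzero morphisms between nonisomorphic ones. It is
observed in \cite[Proposition 2.6]{Li} that the subcategories of the form
$\mod(A/I)$ are parametrised by varieties. The same is true for an arbitrary
finite semibrick in place of the simple $A$-modules.

\begin{Theorem} \label{classification}
Let $A$ be a finite-dimensional selfinjective $k$-algebra, let $\CS$ be a
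nonempty finite semibrick in $\modbar(A)$ whose members have separable
endomorphism algebras, and let $m$ be a positive integer. There are a
finite-dimensional $k$-algebra $R$ and a subspace $C$ of $R\tenk R$ such that
there is an inclusion reversing bijection between
\begin{enumerate}
\item the distinguished abelian subcategories of $\modbar(A)$ which are length
categories of Loewy length at most $m$ with set of simple objects $\CS$, and
\item the ideals $I\subseteq J(R)$ of $R$ satisfying
$C\subseteq I\tenk R+R\tenk I$.
\end{enumerate}
The subcategory corresponding to $I$ is equivalent to $\mod(R/I)$. If $k$ is
algebraically closed, then these ideals are the points of a projective variety.
\end{Theorem}

This is proved in Section \ref{varietySection}. For finite $p$-groups,
\cite[Theorem 4.4]{Li} describes the distinguished abelian subcategories which
are module categories of split algebras and are induced by bimodules. Over an
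algebraically closed field, both assumptions can be removed.

\begin{Theorem} \label{pgroups}
Let $k$ be an algebraically closed field of prime characteristic $p$, and let
$P$ be a nontrivial finite $p$-group. The nonzero distinguished abelian
subcategories of $\modbar(kP)$ are exactly the categories
$V\tenk\mod(kP/I)$, where $V$ is an endotrivial $kP$-module and $I$ is a proper
ideal containing its right annihilator. The subcategory determines $I$, and it
determines $V$ up to isomorphism in $\modbar(kP)$.
\end{Theorem}

Section \ref{liftSection} introduces covers of a semibrick and shows by a
dimension count that distinguished abelian subcategories lift along covers.
Covers are constructed in Section \ref{coverSection}. Sections
\ref{realSection} and \ref{varietySection} combine these two steps. Section
\ref{simpleSection} treats subcategories containing the simple modules and
proves Theorem \ref{pgroups}. Section \ref{exampleSection} contains examples.

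\begin{Remark}
The construction in Section \ref{coverSection} uses familiar tools: twisted
complexes \cite{BK}, their use for describing filtered modules
\cite[\S 7]{Ke2}, and homological perturbation. The algebra $R$ in Theorem
\ref{classification} plays the role of a truncated noncommutative deformation
algebra as in \cite{La}, \cite{Se}. Filtrations by semibricks in stable
categories were studied by Rickard and Rouquier \cite{RR}. The new points are
the lifting theorem \ref{lifting} and its combination with the exact sequence
in Theorem \ref{cover}, which controls the effect of negative extensions.
One motivation for \cite{Li} is the conjecture of Auslander and Reiten that
stable equivalences preserve the number of nonprojective simple modules. The
present paper does not settle that conjecture.
\end{Remark}

\begin{Notation}
All categories and functors are linear over a field $k$, and all categories are
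essentially small. Subcategories are full, and are identified with their
closures under isomorphisms. Modules are finitely generated left modules unless
specified otherwise. The right annihilator of an ideal $I$ is denoted by
$r(I)$. A {\it length category} is an abelian category with objects of finite
length and finite-dimensional morphism spaces. A subcategory of a length
category is called {\it closed} if it is closed under finite direct sums,
subobjects and quotients. The closed subcategories of $\mod(R)$, for $R$ a
finite-dimensional algebra, are the categories $\mod(R/I)$ with $I$ an ideal.

We denote by $\CE$ a Frobenius category, by $\CC$ its stable category, and by
$\Sigma$ the shift functor of $\CC$. If $F$ is a functor with values in $\CE$,
then $\oF$ is its composite with the canonical functor $\CE\to\CC$. The members
of a semibrick are assumed to be pairwise nonisomorphic and to have
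finite-dimensional endomorphism algebras.

We use two standard criteria for a length category to have a projective
generator, and hence to be equivalent to the module category of a
finite-dimensional algebra. This is the case if all objects are subquotients of
finite direct sums of copies of a single object \cite[Proposition 2.14]{De}. It
is also the case if there are finitely many simple objects, the
$\Ext^1$-spaces between them are finite-dimensional, and the Loewy lengths of
the objects are bounded \cite[8.2]{Ga}.
\end{Notation}

\section{Lifting distinguished abelian subcategories} \label{liftSection}

\begin{Definition}
Let $\CS$ be a semibrick in $\CC$. A {\it cover} of $\CS$ is an exact functor
$F:\CT\to\CE$ from a length category $\CT$ with the following properties.
\begin{enumerate}
\item[(C1)] The functor $\oF$ is full.
\item[(C2)] For any objects $t$, $u$ in $\CT$ and any exact triangle
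$\oF u\to M\to\oF t\to\Sigma\oF u$ in $\CC$, there is a short exact sequence
$0\to u\to v\to t\to0$ in $\CT$ such that $M\cong\oF v$.
\item[(C3)] The functor $\oF$ induces a bijection from the set of isomorphism
classes of simple objects of $\CT$ to $\CS$.
\end{enumerate}
\end{Definition}

For example, if $A$ is selfinjective and has no simple projective module, then
the identity functor on $\mod(A)$ is a cover of the set of simple $A$-modules.
As in this example, $\oF$ need not be faithful, and an object of $\CC$ may have
many preimages in $\CT$. We use (C3) to identify the simple objects of $\CT$
with the members of $\CS$.

\begin{Theorem} \label{lifting}
Let $F:\CT\to\CE$ be a cover of a semibrick $\CS$. Taking images under $\oF$
is an isomorphism of partially ordered sets from
\begin{enumerate}
\item the closed subcategories $\CB$ of $\CT$ which contain all simple objects
and on which $\oF$ is faithful, to
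\item the distinguished abelian subcategories $\CD$ of $\CC$ which are length
categories with set of simple objects $\CS$.
\end{enumerate}
If $\CB$ corresponds to $\CD$, then $\oF$ restricts to an equivalence
$\CB\cong\CD$.
\end{Theorem}

The main step concerns subcategories generated by one object. Let $\CD$ be as
in (2), and let $M$ be an object in $\CD$. Denote by $\CD_M$ the closed
subcategory of $\CD$ consisting of all subquotients of finite direct sums of
copies of $M$, and choose a projective generator $P$ of $\CD_M$. For $v$ in
$\CT$ set
$$G(v)=\Hom_\CC(P,\oF v),\qquad w(v)=\sum_t\dim_k G(t),$$
where $t$ runs over the composition factors of $v$, counted with
multiplicities. Let $\CB_M$ be the subcategory of those $v$ whose composition
factors all belong to $\CD_M$ and which satisfy $\dim_kG(v)=w(v)$.

\begin{Lemma} \label{counting}
With the notation above, the following hold.
\begin{enumerate}
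\item[{\rm (i)}] The subcategory $\CB_M$ of $\CT$ is closed, and $\oF$ is
faithful on $\CB_M$.
\item[{\rm (ii)}] If $\oF v$ belongs to $\CD_M$ and has the same composition
factors as $v$, counted with multiplicities, then $v$ belongs to $\CB_M$.
\item[{\rm (iii)}] The functor $\oF$ restricts to an equivalence
$\CB_M\cong\CD_M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A short exact sequence $0\to u\to v\to t\to0$ in $\CT$ is sent by $\oF$ to an
exact triangle, so $G(u)\to G(v)\to G(t)$ is exact. By induction on the length
we have $\dim_kG(v)\leq w(v)$ for all $v$. If $v$ belongs to $\CB_M$, then
$$w(v)=\dim_kG(v)\leq\dim_kG(u)+\dim_kG(t)\leq w(u)+w(t)=w(v),$$
so equality holds throughout. Therefore $u$ and $t$ belong to $\CB_M$, and the
sequence $0\to G(u)\to G(v)\to G(t)\to0$ is exact. Closure under finite direct
sums is clear. Thus $\CB_M$ is closed and $G$ is exact on $\CB_M$. Since $P$
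maps nontrivially to each simple object of $\CD_M$, the functor $G$ annihilates
no nonzero object of $\CB_M$. It follows that $G$ is faithful on $\CB_M$, and
hence so is $\oF$. This proves (i).

The functor $\Hom_\CC(P,-)$ is exact on $\CD_M$, because $\CD_M$ is a full
subcategory of $\CC$ in which $P$ is projective. This implies (ii).

We show next that every object $N$ in $\CD_M$ is isomorphic to $\oF v$ for some
$v$ with the same composition factors as $N$. For $N$ simple this is (C3). If
$N$ has length at least two, choose a short exact sequence
$0\to N'\to N\to N''\to0$ in $\CD_M$ with $N'$, $N''$ nonzero. By induction we
have $N'\cong\oF u$ and $N''\cong\oF t$ with matching composition factors. Since
$\CD$ is distinguished, the sequence extends to an exact triangle, and (C2)
yields $v$. By (ii), this object $v$ belongs to $\CB_M$.

In particular, $P\cong\oF q$ for some $q$ in $\CB_M$. By (i) and (C1), the
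functor $\oF$ is fully faithful on $\CB_M$, so $G\cong\Hom_\CT(q,-)$ on
$\CB_M$. As $G$ is exact and faithful, $q$ is a projective generator of
$\CB_M$. Thus $G$ is an equivalence from $\CB_M$ to the category of
finite-dimensional right $\End_\CC(P)$-modules. The functor $\Hom_\CC(P,-)$ is
an equivalence from $\CD_M$ to the same category. Given $v$ in $\CB_M$, we can
therefore choose $N$ in $\CD_M$ with $\Hom_\CC(P,N)\cong G(v)$. By the previous
paragraph, $N\cong\oF v'$ for some $v'$ in $\CB_M$. Then $G(v')\cong G(v)$,
hence $v'\cong v$, and so $\oF v$ belongs to $\CD_M$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Let $\CB$ be as in (1). Then $\oF$ is an equivalence from $\CB$ to a full
subcategory of $\CC$, and it sends short exact sequences to exact triangles.
Thus this subcategory is as in (2).

Conversely, let $\CD$ be as in (2). An equivalence of length categories
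preserves composition series. Hence Lemma \ref{counting} (ii), (iii) show that
$\CB_M\subseteq\CB_N$ whenever $\CD_M\subseteq\CD_N$. It follows that the
subcategories $\CB_M$ form a directed system. Their union $\CB$ is as in (1),
and $\oF$ restricts to an equivalence $\CB\cong\CD$.

Finally, let $\CB'$ be any subcategory as in (1) whose image $\CD'$ is
contained in $\CD$. An inclusion between distinguished abelian subcategories is
an exact functor \cite[Proposition 6.4]{Li}. Thus, for $v$ in $\CB'$, the
object $M=\oF v$ of $\CD$ has the same composition factors as $v$, and so $v$
belongs to $\CB_M$. This shows that $\CB'\subseteq\CB$. If $\CD'=\CD$, then
$\CB'=\CB$, because $\oF$ is fully faithful on $\CB$. The result follows.
\end{proof}

\section{Construction of covers} \label{coverSection}

For a semibrick $\CS$, we denote by $\CS^\oplus$ the subcategory of $\CC$
consisting of the finite direct sums of members of $\CS$. This is a semisimple
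length category.

\begin{Theorem} \label{cover}
Let $\CS$ be a semibrick in $\CC$. Suppose that $\End_\CC(X)=k$ for all $X$ in
$\CS$, or that $\CE=\mod(A)$ for a finite-dimensional selfinjective algebra $A$
and $\End_\CC(X)$ is separable for all $X$ in $\CS$. Then there are a cover
$F:\CT\to\CE$ of $\CS$ and a faithful exact functor $t\mapsto|t|$ from $\CT$ to
$\CS^\oplus$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] There is an exact sequence, natural in the objects $t$, $u$ of
$\CT$,
$$\Hom_\CC(|t|,\Sigma^{-1}|u|)\longrightarrow\Hom_\CT(t,u)
\overset{\oF}{\longrightarrow}\Hom_\CC(\oF t,\oF u)\longrightarrow0.$$
\item[{\rm (ii)}] If $t$, $u$ are simple, then $\Ext^1_\CT(t,u)$ is a quotient
of $\Hom_\CC(|t|,\Sigma|u|)$.
\end{enumerate}
\end{Theorem}

We keep these hypotheses for the rest of the section. A {\it complete
resolution} is an acyclic complex of projective objects in $\CE$. Taking cycles
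in degree zero is a triangle equivalence $Z^0$ from the homotopy category of
complete resolutions to $\CC$; see \cite[\S 4.3]{Ke1}. The complex of graded
maps between two complexes has the differential
$df=d\circ f-(-1)^nf\circ d$, for $f$ of degree $n$.

\begin{Lemma} \label{strict}
There is a functor $\bP$ from $\CS^\oplus$ to the category of complete
resolutions and chain maps such that $Z^0\bP(V)\cong V$ in $\CC$, naturally in
$V$. Moreover, the complex $E(V,W)$ of graded maps from $\bP(V)$ to $\bP(W)$ has
decompositions
$$E^n(V,W)=H^n(V,W)\oplus B^n(V,W)\oplus L^n(V,W),$$
natural in $V$ and $W$, such that $B^n$ is the space of boundaries,
$H^n\oplus B^n$ is the space of cycles, and $H^0(V,W)$ consists of the maps
$\bP(g)$ with $g\in\Hom_\CC(V,W)$.
\end{Lemma}

\begin{proof}
For $X$ in $\CS$ set $\Delta_X=\End_\CC(X)$. We need a complete resolution
$\bP(X)$ of $X$ on which $\Delta_X$ acts by chain maps, lifting its action on
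$X$. If $\Delta_X=k$, any complete resolution will do. In the second case we may
assume that $X$ is an indecomposable nonprojective $A$-module. Then $\End_A(X)$
is local with residue algebra $\Delta_X$. By the Wedderburn--Malcev theorem, the
surjection $\End_A(X)\to\Delta_X$ splits, so $X$ becomes a module over the
selfinjective algebra $A\tenk\Delta_X$. A complete resolution of $X$ over this
algebra is as required.

For $X$, $X'$ in $\CS$, the complex $E(X,X')$ is a complex of modules over
$\Delta_{X'}\tenk\Delta_X^\op$. This algebra is semisimple by separability, so
we can choose $H^n$ and $L^n$ to be submodules. In degree zero the cohomology is
$\Hom_\CC(X,X')$, so the maps $\bP(g)$ form a complement to the boundaries in
the cycles, and we take this for $H^0$. Both $\bP$ and the decompositions extend
to $\CS^\oplus$ by using matrices.
\end{proof}

Note that $H^n(V,W)\cong\Hom_\CC(V,\Sigma^nW)$. Set $N^n=H^n\oplus L^n$. Let
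$h:E^n\to E^{n-1}$ be the map which vanishes on $N^n$ and is inverse to
$d:L^{n-1}\to B^n$ on $B^n$. Then $h$ is natural in $V$ and $W$, its kernel is
$N^n$, and $hd$ is the projection onto $L^n$.

We define $\CT$ as follows. An object is a pair $t=(V,\tau)$, with $V$ in
$\CS^\oplus$ and $\tau\in N^1(V,V)$, such that
$$d\tau+\tau\circ\tau=0,$$
and such that $V$ has a filtration $0=V_0\subseteq\dots\subseteq V_s=V$ in
$\CS^\oplus$ for which $\tau$ maps $\bP(V_i)$ into $\bP(V_{i-1})$. A morphism
$(V,\tau)\to(W,\rho)$ is a morphism $g:V\to W$ in $\CS^\oplus$ satisfying
$\rho\circ\bP(g)=\bP(g)\circ\tau$. We set $|t|=V$. Adding $\tau$ to the
differential of $\bP(V)$ yields a complex $\bP(t)$, which is functorial in $t$.

\begin{Lemma} \label{abelian}
The category $\CT$ is a length category with simple objects $(X,0)$, where
$X\in\CS$, and $t\mapsto|t|$ is faithful and exact. Each $\bP(t)$ is a complete
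resolution, and $F(t)=Z^0\bP(t)$ defines an exact functor $F:\CT\to\CE$.
\end{Lemma}

\begin{proof}
Let $g:(V,\tau)\to(W,\rho)$ be a morphism in $\CT$. Let $\iota:U\to V$ be its
kernel in $\CS^\oplus$, and let $\pi$ be a retraction of $\iota$. Then
$\bP(\iota)$ is a degreewise split kernel of $\bP(g)$, so $\tau$ restricts to
$\tau_U=\bP(\pi)\circ\tau\circ\bP(\iota)$. By naturality, $\tau_U$ belongs to
$N^1(U,U)$. Using the filtration $U\cap V_i$, we see that $(U,\tau_U)$ is an
object of $\CT$, and it is a kernel of $g$. Cokernels are obtained dually. The
functor $t\mapsto|t|$ is faithful, reflects isomorphisms, and preserves kernels
and cokernels. Hence $\CT$ is a length category. Each object $(V,\tau)$ has a
filtration with quotients $(V_i/V_{i-1},0)$, which shows that the simple objects
are as stated.

A short exact sequence in $\CT$ yields a degreewise split exact sequence of
complexes. If its outer terms are acyclic, then so is its middle term, and the
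cycles in each degree form a short exact sequence in $\CE$; see
\cite[Lemma 10.3]{Bu} and its proof. The remaining statements follow by
induction on the length.
\end{proof}

Fix objects $t=(V,\tau)$ and $u=(W,\rho)$ in $\CT$, and write $E^n=E^n(V,W)$,
and similarly $H^n$, $L^n$, $N^n$. The complex of graded maps from $\bP(t)$ to
$\bP(u)$ has terms $E^n$ and differential $\partial=d+\theta$, where
$$\theta f=\rho\circ f-(-1)^nf\circ\tau\qquad(f\in E^n).$$

\begin{Lemma} \label{gauge}
The operator $1+h\theta$ on $E^n$ has an inverse $Q$, and the following hold.
\begin{enumerate}
\item[{\rm (i)}] We have $E^n=N^n+\partial E^{n-1}$.
\item[{\rm (ii)}] We have
$\{f\in N^n\ |\ \partial f\in N^{n+1}\}=Q(H^n)$.
\item[{\rm (iii)}] The $\partial$-cycles in $N^0$ are exactly the maps $\bP(g)$
with $g\in\Hom_\CT(t,u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose decompositions $V=\oplus_iV^i$ and $W=\oplus_jW^j$ which split the
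filtrations of $V$ and $W$. Then $E(V,W)=\oplus_{i,j}E(V^i,W^j)$. The map $h$
preserves each summand, while $\theta$ strictly decreases $j-i$. Thus $h\theta$
is nilpotent and $Q$ exists. For any $f$ we have $Qf=f-h\theta Qf$, so $Qf-f$
lies in $L^n$.

Let $f\in E^n$ and set $x=Qhf$. Then $x\in L^{n-1}$, so
$h\partial x=x+h\theta x=hf$. Hence $f-\partial x$ lies in the kernel $N^n$ of
$h$, which proves (i).

Let $f\in N^n$, and let $e$ be its component in $H^n$. Then $hdf=f-e$, and so
$$h\partial f=(1+h\theta)f-e.$$
Thus $\partial f\in N^{n+1}$ if and only if $f=Qe$. Conversely, for $e\in H^n$
the element $Qe$ lies in $N^n$ and has component $e$ in $H^n$. This proves (ii).

Let $e=\bP(g)\in H^0$. By naturality, $\theta e=\rho\circ\bP(g)-\bP(g)\circ\tau$
lies in $N^1$. Hence $h\theta e=0$ and $Qe=e$. By (ii), every $\partial$-cycle
in $N^0$ is therefore of the form $\bP(g)$. Since $d\bP(g)=0$, the map $\bP(g)$
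is a $\partial$-cycle if and only if $\theta\bP(g)=0$, that is, if and only if
$g$ is a morphism in $\CT$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Property (C3) follows from Lemma \ref{abelian}. The cohomology of $(E,\partial)$
in degree $n$ is $\Hom_\CC(\oF t,\Sigma^n\oF u)$, and by Lemma \ref{gauge} (i)
every class is represented by a cycle in $N^n$. For $n=0$, this and Lemma
\ref{gauge} (iii) yield (C1). For $n=1$, let $f\in N^1$ be a cycle representing
a given morphism $\oF t\to\Sigma\oF u$, and set
$$v=\left(W\oplus V,\ \begin{pmatrix}\rho&f\\0&\tau\end{pmatrix}\right).$$
The equation $\partial f=df+\rho\circ f+f\circ\tau=0$ shows that $v$ is an
object of $\CT$. It is an extension of $t$ by $u$, and the connecting morphism
of the sequence $0\to\bP(u)\to\bP(v)\to\bP(t)\to0$ is represented, up to sign,
by $f$. This proves (C2).

Every extension of $t$ by $u$ in $\CT$ has the displayed form, and its class
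depends linearly on $f$. If $t$, $u$ are simple, then $\tau=\rho=0$, so the
cycles in $N^1$ are the elements of $H^1$. This proves (ii).

Let $e\in H^{-1}$. By Lemma \ref{gauge} (ii), the cycle $\partial Qe$ lies in
$N^0$. Thus $\partial Qe=\bP(c(e))$ for a unique morphism $c(e):t\to u$ in
$\CT$, and $\oF(c(e))=0$. Composition with morphisms in $\CT$ commutes with $d$,
$h$ and $\theta$, so the linear map $c$ is natural in $t$ and $u$. Conversely,
let $g:t\to u$ satisfy $\oF(g)=0$. Then $\bP(g)=\partial f$ for some
$f\in E^{-1}$, and by Lemma \ref{gauge} (i) we may choose $f$ in $N^{-1}$. Since
$\partial f\in H^0\subseteq N^0$, Lemma \ref{gauge} (ii) shows that $f=Qe$ for
some $e\in H^{-1}$. Hence $g=c(e)$, which proves (i).
\end{proof}

\section{Bimodules and realisation functors} \label{realSection}

\begin{proof}[Proof of Theorem \ref{realisation}]
Let $\CS$ be a set of representatives of the simple objects of $\CD$. Their
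endomorphism algebras are finite-dimensional, so $\CS$ is a semibrick and $\CD$
is a length category. By Theorem \ref{cover} there is a cover $F:\CT\to\CE$ of
$\CS$. By Theorem \ref{lifting} there is a closed subcategory $\CB$ of $\CT$
such that $\oF$ restricts to an equivalence $\CB\cong\CD$. Composing a
quasi-inverse of this equivalence with $F$ yields an exact functor $\CD\to\CE$
which lifts the inclusion. This induces a triangle functor
$D^b(\CD)\to D^b(\CE)$. The canonical functor $\CE\to\CC$ extends to a triangle
functor $D^b(\CE)\to\CC$ by \cite[2.3]{KV}, and the composite is a realisation
functor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bimodule} {\rm (i)}]
The endomorphism algebras of the simple $D$-modules are separable, so the image
of $\Phi$ satisfies hypothesis (b) of Theorem \ref{realisation}. Thus there is
an exact functor $\Psi:\mod(D)\to\mod(A)$ with $\overline\Psi\cong\Phi$. By the
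Eilenberg--Watts theorem we have $\Psi\cong Y\tenD-$, where $Y=\Psi(D)$. Since
$\Psi$ is exact, the finite-dimensional right $D$-module $Y$ is flat, hence
projective.
\end{proof}

We recall from \cite[Theorem 3.1]{Li} that for a proper ideal $I$ of a
selfinjective algebra $A$ the following are equivalent: we have
$r(I)\subseteq I$; the canonical functor $\mod(A/I)\to\modbar(A)$ is faithful;
this functor is an embedding as a distinguished abelian subcategory. Since
triangle equivalences preserve distinguished abelian subcategories, we obtain
the following consequence.

\begin{Corollary}
Let $A$, $B$ be finite-dimensional selfinjective algebras over a perfect field,
and let $\Theta:\modbar(B)\to\modbar(A)$ be a triangle equivalence. For any
proper ideal $I$ of $B$ with $r(I)\subseteq I$, the restriction of $\Theta$ to
$\mod(B/I)$ is induced by an $A$-$B/I$-bimodule which is projective as a right
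module.
\end{Corollary}

This holds whether or not $\Theta$ is of Morita type. Over a perfect field,
therefore, the counterexamples anticipated in \cite[Example 5.9]{Li} do not
exist.

\section{Varieties of distinguished abelian subcategories}
\label{varietySection}

Let $F:\CT\to\CE$ be a cover as in Theorem \ref{cover}. In view of Theorem
\ref{lifting}, it remains to decide on which closed subcategories $\oF$ is
faithful. Denote by $\CK(t,u)$ the kernel of the map
$\Hom_\CT(t,u)\to\Hom_\CC(\oF t,\oF u)$.

\begin{Lemma} \label{surjective}
For any monomorphism $t\to t'$ and any epimorphism $u'\to u$ in $\CT$, the
induced map $\CK(t',u')\to\CK(t,u)$ is surjective.
\end{Lemma}

\begin{proof}
The morphisms $|t|\to|t'|$ and $|u'|\to|u|$ are split, since $\CS^\oplus$ is
semisimple. Thus the map
$\Hom_\CC(|t'|,\Sigma^{-1}|u'|)\to\Hom_\CC(|t|,\Sigma^{-1}|u|)$ is surjective.
The result follows from Theorem \ref{cover} (i).
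\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $F:\CT\to\mod(A)$ be the cover of $\CS$ from Theorem \ref{cover}, and let
$\CT_m$ be the closed subcategory of objects of Loewy length at most $m$. By
Theorem \ref{cover} (ii), the $\Ext^1$-spaces between the finitely many simple
objects of $\CT_m$ are finite-dimensional. We may therefore identify $\CT_m$
with $\mod(R)$ for some finite-dimensional algebra $R$. By Theorem
\ref{lifting}, the subcategories in (1) correspond to the ideals
$I\subseteq J(R)$ such that $\oF$ is faithful on $\mod(R/I)$.

Write $R^\vee=\Hom_k(R,k)$, and set
$$C=\CK(R^\vee,R)\subseteq\Hom_k(R^\vee,R)=R\tenk R.$$
Every $R/I$-module is a quotient of a direct sum of copies of $R/I$, and embeds
in a direct sum of copies of $(R/I)^\vee$. By Lemma \ref{surjective}, the
functor $\oF$ is faithful on $\mod(R/I)$ if and only if
$\CK((R/I)^\vee,R/I)=0$. Apply the same lemma to the inclusion
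$(R/I)^\vee\to R^\vee$ and the surjection $R\to R/I$. It shows that
$\CK((R/I)^\vee,R/I)$ is the image of $C$ in $R/I\tenk R/I$. This image is zero
if and only if $C\subseteq I\tenk R+R\tenk I$, whence the bijection.

In a Grassmannian of subspaces of $J(R)$, the ideals form a closed subset. The
vanishing of the map $C\to R/I\tenk R/I$ is the vanishing of a map of vector
bundles, and is again a closed condition. The last statement follows by taking
the disjoint union over the finitely many possible dimensions of $I$.
\end{proof}

\section{Simple modules and finite $p$-groups} \label{simpleSection}

For subcategories containing the simple modules we can use the identity functor
as a cover. No assumption on the field is needed, and finite length is
automatic.

\begin{Theorem} \label{simples}
Let $A$ be a finite-dimensional selfinjective $k$-algebra without simple
projective modules. The map $I\mapsto\mod(A/I)$ is an inclusion reversing
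bijection from the ideals $I$ satisfying $r(I)\subseteq I\subseteq J(A)$ to the
distinguished abelian subcategories of $\modbar(A)$ which contain all simple
$A$-modules.
\end{Theorem}

\begin{proof}
Let $\CD$ be a distinguished abelian subcategory containing all simple
$A$-modules. By \cite[Theorem 3.8]{Li}, these are exactly the simple objects of
$\CD$. We show by induction on $\dim_k(M)$ that each $M$ in $\CD$ has finite
length. We may assume that $M$ is nonzero and has no nonzero projective summand.
Let $\psi:M\to S$ be a surjection onto a simple module. Then $\psi$ is nonzero
in $\modbar(A)$, hence is an epimorphism in $\CD$. Its kernel $M'$ in $\CD$ fits
into an exact triangle $M'\to M\to S\to\Sigma M'$. Thus $M'$ is isomorphic in
$\modbar(A)$ to the kernel of $\psi$ in $\mod(A)$, which has smaller dimension
than $M$. So $M'$ has finite length in $\CD$, and hence so has $M$.

We apply Theorem \ref{lifting} to the identity functor on $\mod(A)$. It shows
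that the subcategories in question correspond to the ideals $I\subseteq J(A)$
such that $\mod(A/I)\to\modbar(A)$ is faithful. By \cite[Theorem 3.1]{Li}, this
last condition is equivalent to $r(I)\subseteq I$.
\end{proof}

In particular, the maximal distinguished abelian subcategories which contain all
simple modules correspond to the minimal ideals with
$r(I)\subseteq I\subseteq J(A)$. The next corollary complements \cite{RR}, where
the graded algebra associated with the radical filtration is recovered from the
stable category and the simple modules.

\begin{Corollary}
Let $A$, $B$ be finite-dimensional selfinjective $k$-algebras without simple
projective modules. Suppose that a triangle equivalence
$\modbar(B)\cong\modbar(A)$ induces a bijection between the isomorphism classes
of simple modules. Then there is an inclusion preserving bijection $I\mapsto I'$
from the ideals of $B$ with $r(I)\subseteq I\subseteq J(B)$ to the ideals of $A$
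with $r(I')\subseteq I'\subseteq J(A)$, such that $B/I$ and $A/I'$ are Morita
equivalent.
\end{Corollary}

\begin{proof}
The equivalence matches the subcategories classified in Theorem \ref{simples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pgroups}]
Let $\CD$ be a nonzero distinguished abelian subcategory of $\modbar(kP)$.
Choose a nonzero object $V$ in $\CD$ such that $\End_\CD(V)$ has minimal
dimension. Write a nonzero endomorphism $f$ of $V$ as $f=\iota\circ\pi$, with an
epimorphism $\pi:V\to V'$ and a monomorphism $\iota:V'\to V$ in $\CD$. The map
$\End_\CD(V')\to\End_\CD(V)$ sending $g$ to $\iota\circ g\circ\pi$ is injective,
hence bijective by minimality. Thus $\Id_V$ lies in its image. It follows that
$\iota$ and $\pi$ are isomorphisms, and hence so is $f$. Therefore
$\Endbar_{kP}(V)$ is a division algebra, and so it is equal to $k$.

By a theorem of Carlson \cite[Theorem 1]{Ca}, a $kP$-module with stable
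endomorphism algebra $k$ is endotrivial. Hence $V\tenk-$ and $V^\vee\tenk-$ are
inverse triangle equivalences on $\modbar(kP)$. The distinguished abelian
subcategory $V^\vee\tenk\CD$ contains the trivial module, which is the only
simple $kP$-module. By Theorem \ref{simples} it is equal to $\mod(kP/I)$ for a
unique proper ideal $I$ with $r(I)\subseteq I$. Thus $\CD=V\tenk\mod(kP/I)$.

Conversely, any subcategory of this form is a distinguished abelian subcategory,
and $V$ is its only simple object up to isomorphism. So the subcategory
determines $V$, and then it determines $I$ by Theorem \ref{simples}.
\end{proof}

\section{Examples and further remarks} \label{exampleSection}

The first example proves Theorem \ref{bimodule} (ii).

\begin{Example} \label{imperfect}
Let $k$ be an imperfect field of characteristic $p$, and let $a\in k$ be an
element which is not a $p$-th power. Set $f=x^p-a$, and
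$$D=k[x]/(f),\qquad B=k[x]/(f^2),\qquad A=B[y]/(y^2-fy).$$
Then $D$ is a field of degree $p$ over $k$. The algebra $A$ is a local complete
intersection, hence symmetric, and is free over $B$ with basis $1$, $y$. Set
$U=A/yA\cong B$. The annihilator of $y$ in $A$ is $(y-f)A$, so
$$\Endbar_A(U)\cong A/(y,\,y-f)\cong D.$$
The finite direct sums of copies of $U$ therefore form a subcategory of
$\modbar(A)$ equivalent to $\mod(D)$. It is distinguished because its short
exact sequences split.

Suppose that this embedding is induced by an $A$-$D$-bimodule $Y$. Then
$Y\cong U\oplus A^n$ as an $A$-module, for some $n\geq0$. Let $\xi$ be the
endomorphism of $Y$ given by the right action of the image of $x$ in $D$, and
set $\epsilon=x\cdot\Id_Y-\xi$. Since $A$ is commutative, $\epsilon$ is an
$A$-endomorphism of $Y$, and $\epsilon^p=(x^p-a)\Id_Y=f\cdot\Id_Y$. Thus
$\epsilon$ acts on $yY$ and on $Y/yY$. These are free $B$-modules of ranks $n$
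and $n+1$, respectively.

We claim that if a free $B$-module $M$ of rank $s$ has a $B$-endomorphism
$\epsilon$ with $\epsilon^p=f\cdot\Id_M$, then $p$ divides $s$. Indeed, we have
$\epsilon^{2p}=0$, and the kernel of $\epsilon^p$ has half the dimension of $M$.
This forces all Jordan blocks of the $k$-linear map $\epsilon$ to have size
$2p$. Since $\dim_k(M)=2ps$, it follows that $\dim_k(M/\epsilon M)=s$. But
$M/\epsilon M$ is a $B$-module annihilated by $f$, hence a vector space over
$D$, and so $p$ divides $s$.

Thus $p$ divides both $n$ and $n+1$, a contradiction.
\end{Example}

\begin{Example}
Let $k$ be algebraically closed of characteristic $2$, and let $P$ be a Klein
four group, so that $kP\cong k[x,y]/(x^2,y^2)$. The proper ideals containing
their annihilators are $J(kP)$ and the ideals $(\alpha x+\beta y)$, where
$(\alpha:\beta)\in\mathbb{P}^1(k)$. By \cite{Da}, the endotrivial modules are,
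up to stable isomorphism, the pairwise nonisomorphic modules $\Sigma^nk$, where
$n\in\mathbb{Z}$. Theorem \ref{pgroups} shows that the nonzero distinguished
abelian subcategories of $\modbar(kP)$ are parametrised by
$\mathbb{Z}\times(\{\mathrm{pt}\}\sqcup\mathbb{P}^1(k))$. The maximal ones are
the shifts of the categories $\mod(kP/(\alpha x+\beta y))$. Up to shift, they
are thus indexed by the projectivised rank variety of $P$, in line with the
expectation in \cite[Remark 4.3]{Li}.
\end{Example}

\begin{Remark}
With the notation of Theorem \ref{cover}, property (C2) shows that the image of
$\oF$ is the extension closure $\langle\CS\rangle$ of $\CS$ in $\CC$. Thus
$\langle\CS\rangle$ is always the quotient of the length category $\CT$ by the
ideal $\CK$. If $\Hom_\CC(X,\Sigma^{-1}X')=0$ for all $X$, $X'$ in $\CS$, then
$\CK=0$, and $\langle\CS\rangle\cong\CT$ is abelian. For Hom-finite categories
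with split idempotents and finite $\CS$, this last conclusion is due to
J\o rgensen \cite[Theorem A]{Jo}, who needs no Frobenius model. Theorem
\ref{realisation} adds that $\langle\CS\rangle$ has a realisation functor. This
applies, for instance, to the abelian categories generated by $w$-simple minded
systems, $w\geq2$, in negative cluster categories over algebraically closed
fields, where extensions of degree $-w$ do not vanish.
\end{Remark}

\begin{Remark}
The proof of Theorem \ref{realisation} uses finite length in an essential way.
We make no claim about realisation functors for distinguished abelian
subcategories with objects of infinite length.
\end{Remark}

\end{document}
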